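\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\title{Widths of weighted Sobolev classes on a John domain:\\ general weights and critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Def}{Definition}
\newtheorem{Sup}{Assumption}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

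\begin{document}
\maketitle

\section{Introduction}

This paper gives the orders of the Kolmogorov, Gelfand and linear widths of weighted Sobolev classes on a John domain for a general class of weights, with no exceptional values of the parameters. As an application, we settle every critical case omitted in Vasil'eva's theorem \cite[Theorem 1]{V} on weights that depend on the distance to an $h$-set.

Throughout, $\Omega\subset\R^d$ is a bounded domain, the weights $g,v:\Omega\to(0,\infty)$ are measurable, and
$$
r\in\N,\quad 1<p\le\infty,\quad 1\le q<\infty,\quad \delta:=r+\frac dq-\frac dp>0,\quad s:=\frac\delta d .
$$
The exponent conjugate to $p$ is $p'$. For $p>q$ we define $\rho$ by $\frac1\rho=\frac1q-\frac1p$. With $\nabla^rf$ the vector of distributional derivatives of order $r$, put
$$
W^r_{p,g}(\Omega)=\{f:\ \|\nabla^rf/g\|_{L_p(\Omega)}\le1\},\qquad \|f\|_{L_{q,v}(\Omega)}=\|fv\|_{L_q(\Omega)}.
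$$
The signs $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constant factors.

\begin{Def}
Let $c_*>0$. We write $\Omega\in{\bf FC}(c_*)$, and call $\Omega$ a John domain, if every $x\in\Omega$ can be joined to a fixed point $x_*\in\Omega$ by a curve $\gamma_x$, parametrized by arc length from $x$, such that $\dist(\gamma_x(t),\partial\Omega)>c_*t$ for all $t$.
\end{Def}

The Kolmogorov, linear and Gelfand widths of a subset $M$ of a normed space $Y$ are
$$
d_n(M,Y)=\inf_{\dim L\le n}\,\sup_{x\in M}\dist(x,L),\qquad
\lambda_n(M,Y)=\inf_{\rk A\le n}\,\sup_{x\in M}\|x-Ax\|,
$$
$$
d^n(M,Y)=\inf_{{\rm codim}\,L\le n}\ \sup_{x\in M\cap L}\|x\|,
$$
where $L$ is a closed subspace of $Y$ and $A$ is a bounded linear operator in $Y$. As in \cite{V}, the symbol $\vartheta_n$ stands for $d_n$, $\lambda_n$ or $d^n$, and then $\hat q$ stands for $q$, $\min\{q,p'\}$ or $p'$, respectively. If $p<q$ and $\hat q>2$, we put
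$$
\eta=\min\Bigl\{1,\ \frac{1/p-1/q}{1/2-1/\hat q}\Bigr\},\qquad s_*=\frac\eta{\hat q},\qquad N=N(n)=\lceil 2n^{\hat q/2}\rceil .
$$

Order estimates for widths of Sobolev classes on a cube rest on the work of Birman and Solomyak \cite{BS}, Kashin \cite{K} and Gluskin \cite{G1,G2}. They were carried over to John domains in \cite{Be,V0}. The weights in \cite{V} are of the following kind.

\begin{Def}
Let $h$ be a positive nondecreasing function on $(0,1]$. A nonempty compact set $\Gamma\subset\R^d$ is an $h$-set if it is the support of a finite measure $\mu$ with $\mu\{y:|y-x|\le t\}\asymp h(t)$ for $x\in\Gamma$, $0<t\le1$.
\end{Def}

Let $\Gamma\subset\partial\Omega$ be an $h$-set, $g=\varphi_g(\dist(\cdot,\Gamma))$, $v=\varphi_v(\dist(\cdot,\Gamma))$, and
\begin{equation}\label{hset}
\begin{gathered}
h(t)=t^\theta\Lambda(t)\ \text{ near }0,\quad \varphi_g(t)=t^{-\beta_g}\Psi_g(t),\quad \varphi_v(t)=t^{-\beta_v}\Psi_v(t),\\
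0\le\theta<d,\qquad \beta_vq<d-\theta .
\end{gathered}
\end{equation}
Here each $F\in\{\Lambda,\Psi_g,\Psi_v\}$ is positive and locally absolutely continuous on $(0,\infty)$, and $tF'(t)/F(t)\to0$ as $t\to0$. Put $\beta=\beta_g+\beta_v$. It is assumed in \cite{V} that one of two conditions holds:
\begin{itemize}
\item[a)] $\beta<\delta-\theta(\frac1q-\frac1p)_+$;
\item[b)] $\beta=\delta-\theta(\frac1q-\frac1p)_+$ and, up to slowly varying functions of $|\log t|$, we have $\Lambda(t)=|\log t|^\gamma$ and $\Psi_g(t)\Psi_v(t)=|\log t|^{-\alpha}$, where $\alpha>(1-\gamma)(\frac1q-\frac1p)_+$, and $\gamma<0$ if $\theta=0$.
\end{itemize}
Let $\varkappa=(\delta-\beta)/\theta$ if $\theta>0$. If $\theta=0$, let $\varkappa=\infty$ under a) and $\varkappa=\alpha/(1-\gamma)$ under b). Theorem 1 of \cite{V} gives the order of $\vartheta_n(W^r_{p,g}(\Omega),L_{q,v}(\Omega))$ when the least of certain exponents $\theta_j$ is attained only once. This excludes exactly the cases
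\begin{equation}\label{crit}
{\rm (I)}\ \ s=\varkappa;\qquad\quad {\rm (II)}\ \ p<q,\ \ \hat q>2,\ \ \min\{s,\varkappa\}=s_*.
\end{equation}
The same restriction is imposed in the sequel \cite{V1}, which treats $\beta_vq=d-\theta$.

Some critical problems have been solved in other settings. For $p=q$ and a weight singular at one point, the analogue of (I) was treated by Triebel \cite{T1} ($p=2$) and Mieth \cite{Mi}. The unweighted analogue of (II) is the problem of critical smoothness. Here Malykhin \cite{M1,M2} found the orders of $d_n(B^1_{1,\tau},L_q)$ and $d_n(W^1_1,L_q)$ on an interval, $2<q<\infty$. Guo \cite{Guo} recently found the orders of the approximation numbers of critical embeddings of unweighted Besov spaces with $p<2<q$, and showed that the power of the logarithm can depend on how $p'$ and $q$ are ordered. Power exponents of widths in $L_q$ with respect to a general measure were studied by Kesseb\"ohmer and Wiegmann \cite{KW}.

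We now state our results. Let $\Theta$ be the Whitney covering of $\Omega$ (Theorem \ref{whit}), and let $KQ$ be the cube $Q$ dilated $K$ times about its centre.

\begin{Sup}\label{s1}
There is $c_0$ such that $g(x)\le c_0g(y)$ and $v(x)\le c_0v(y)$ whenever $x,y\in Q\in\Theta$.
\end{Sup}

\begin{Sup}\label{s2}
For each $K\ge1$ there is $c(K)$ such that $\int_{KQ\cap\Omega}v^q\,dx\le c(K)\int_Qv^q\,dx$ for all $Q\in\Theta$.
\end{Sup}

The domain and the weights enter the answer through the single sequence
\begin{equation}\label{bn}
b_n=\sup_{Q_1,\dots,Q_n\in\Theta}\Bigl(\frac1n\int_{Q_1\cup\dots\cup Q_n}(gv)^{1/s}\,dx\Bigr)^{s}.
\end{equation}

\begin{Trm}\label{main}
Let $\Omega\in{\bf FC}(c_*)$, and let Assumptions \ref{s1} and \ref{s2} hold. Suppose that $b_n\to0$ and, if $p>q$, that $(b_n)\in l_\rho$. Then $W^r_{p,g}(\Omega)\subset L_{q,v}(\Omega)$ and
$$
\vartheta_n(W^r_{p,g}(\Omega),L_{q,v}(\Omega))\asymp E_n,\qquad n\ge n_0(p,q,r,d),
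$$
with constants depending only on $p,q,r,d,c_*,c_0,c(\cdot)$. The numbers $E_n$ are as follows.
\begin{enumerate}
\item If $p>q$, then $E_n=\bigl(\sum_{j\ge n}b_j^\rho\bigr)^{1/\rho}$.
\item If $p=q$, or if $p<q$ and $\hat q\le2$, then $E_n=b_n$.
\item If $p<q$ and $\hat q>2$, then, except for linear widths with $q=p'$,
$$
E_n=n^{-\eta/2}\Bigl(\sum_{j=n}^{N}b_j^{1/s_*}\log^{\omega}\frac{2N}j\Bigr)^{s_*},\qquad
\omega=\begin{cases}0,&s\ne s_*,\\ \hat q/2-1,&s=s_*.\end{cases}
$$
\item For linear widths with $q=p'>2$,
$$
E_n=n^{-1/2}\Bigl(\sum_{j=n}^{N}b_j^2\,j^{2/q-1}\Bigr)^{1/2}.
$$
\end{enumerate}
\end{Trm}

In the next two statements the constants may depend on everything but $n$.

\begin{Trm}\label{hth}
Let $\Omega$ be a John domain and let \eqref{hset} hold. Then Assumptions \ref{s1} and \ref{s2} hold. For $t\in\Z_+$ put
$$
\Phi_t=2^{-\delta t}\varphi_g(2^{-t})\varphi_v(2^{-t}),\qquad \nu_t=\lceil1/h(2^{-t})\rceil .
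$$
Suppose that $\Phi_t\to0$, and let $(\tilde a_k)$ be the nonincreasing rearrangement of the sequence in which each $\Phi_t$ is repeated $\nu_t$ times. Then
\begin{equation}\label{bh}
b_n\asymp\Bigl(\frac1n\sum_{k=1}^n\tilde a_k^{1/s}\Bigr)^s .
\end{equation}
Under either of the conditions {\rm a)}, {\rm b)}, all hypotheses of Theorem \ref{main} are satisfied, including in the cases \eqref{crit}.
\end{Trm}

For power weights the missing orders are the following.

\begin{Cor}\label{cor}
In Theorem \ref{hth}, let $\theta>0$, $\Lambda=\Psi_g=\Psi_v=1$ and $\varkappa>(\frac1q-\frac1p)_+$. Write $\vartheta_n$ for $\vartheta_n(W^r_{p,g}(\Omega),L_{q,v}(\Omega))$.
\begin{enumerate}
\item If $s=\varkappa$, and $p\ge q$ or $\hat q\le2$, then $\vartheta_n\asymp n^{-s+(1/q-1/p)_+}\log^sn$.
\item If $p<q$, $\hat q>2$ and $s=\varkappa\ne s_*$, then $\vartheta_n\asymp n^{-\min\{s+\eta(1/2-1/\hat q),\ \hat qs/2\}}\log^sn$.
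\item If $p<q$, $\hat q>2$ and $\min\{s,\varkappa\}=s_*$, then $\vartheta_n\asymp n^{-\eta/2}\log^\sigma n$, where
$$
\sigma=\begin{cases}\eta/2,& s=s_*<\varkappa,\\ \eta/\hat q,&\varkappa=s_*<s,\\ \eta/2+\eta/\hat q,& s=\varkappa=s_*.\end{cases}
$$
There is one exception: $\sigma=1/2$ for linear widths with $q=p'$ and $\varkappa=s_*<s$.
\end{enumerate}
\end{Cor}

For example, if $\Omega$ is a ball in $\R^4$ and $g=\dist(\cdot,\partial\Omega)^{-1/12}$, then $d_n(W^1_{3,g}(\Omega),L_6(\Omega))\asymp n^{-1/4}\log^{1/3}n$. Here all four exponents of \cite{V} coincide.

\begin{Rem}
For $g=v=1$ and $s=s_*$, Theorem \ref{main} gives the order $(n^{-1}\log n)^{\eta/2}$. We claim no priority for this unweighted case or for the special role of $q=p'$; see \cite{M1,Guo}. The weights with $\beta_vq=d-\theta$ studied in \cite{V1} violate Assumption \ref{s2} and are not covered here.
\end{Rem}

\section{Notation}

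Logarithms are to base $2$. We write $|A|$ for the Lebesgue measure of a set $A$, $\chi_A$ for its indicator, and $l_Q$ for the side length of a cube $Q$. For $f\in L_1(Q)$, let $P_Qf$ be the polynomial on $\R^d$ of degree less than $r$ such that $f-P_Qf$ is orthogonal on $Q$ to all such polynomials. The unit ball of a space $X$ is $B_X$, and ${\rm id}^m$ is the identity map $l_p^m\to l_q^m$.

For a bounded operator $U:X\to Y$ we put
$$
d_n(U)=d_n(UB_X,Y),\quad \lambda_n(U)=\inf_{\rk A\le n}\|U-A\|,\quad d^n(U)=\inf_{{\rm codim}\,L\le n}\|U|_L\|.
$$
We use the following standard properties \cite{P}. One has $\vartheta_n(U)\le\lambda_n(U)$ and $\vartheta_{n+m}(U+V)\le\vartheta_n(U)+\vartheta_m(V)$. For reflexive spaces, $d^n(U)=d_n(U^*)$ and $\lambda_n(U)=\lambda_n(U^*)$. We write $U\prec V$ if $U=AVB$ with $\|A\|\,\|B\|\lesssim1$; then $\vartheta_n(U)\lesssim\vartheta_n(V)$.

For $U:l_2^m\to Y$ let $\ell(U)=\E\|U\zeta\|$, where $\zeta$ is a standard Gaussian vector. A Gaussian matrix is one with independent standard normal entries.

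Let $\D$ be a family of half-open dyadic cubes in $\R^d$. Its \emph{level} $\D_i$ consists of its cubes of side $2^{-i}$. For $1<u<\infty$, the space $f_u=f_u(\D)$ consists of the vectors $x=(x_I)_{I\in\D}$ with finite norm
$$
\|x\|_{f_u}=\|S_ux\|_{L_u(\R^d)},\qquad S_ux=\Bigl(\sum_{I\in\D}x_I^2|I|^{-2/u}\chi_I\Bigr)^{1/2}.
$$
Thus $f_2=l_2$, and the norms of $f_u$ and $l_u$ agree on vectors supported in one level.

\section{Preliminaries}

\begin{trma}[{\cite[Ch. VI]{St}}]\label{whit}
The domain $\Omega$ is the union of a family $\Theta$ of closed dyadic cubes with disjoint interiors such that $\diam Q\le\dist(Q,\partial\Omega)\le4\diam Q$. The sides of touching cubes differ by a factor of at most $4$, and each cube touches at most $12^d$ others. The cube $Q^*=\frac65Q$ is covered by $Q$ and the cubes touching it.
\end{trma}

\begin{trma}[\cite{P,Ste,K,G2}]\label{fin}
If $p>q$, the diagonal operator $D:l_p^m\to l_q^m$ with entries $c_1\ge\dots\ge c_m>0$ satisfies $\vartheta_n(D)=(\sum_{j>n}c_j^\rho)^{1/\rho}$. If $p=q$, or if $p<q$ and $\hat q\le2$, then $\vartheta_n({\rm id}^{2n})\asymp1$. If $p<q$ and $\hat q>2$, then $\vartheta_n({\rm id}^{2n})\asymp n^{-\eta(1/2-1/\hat q)}$. If $q=p'>2$, then $\lambda_n({\rm id}^m)\lesssim m^{1/q}n^{-1/2}$ for all $m,n\in\N$.
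\end{trma}

\begin{trma}[{\cite[Sections 5 and 8]{FJ}}]\label{fj}
The dual of $f_u$ under the pairing $\langle x,y\rangle=\sum x_Iy_I$ is $f_{u'}$, with equivalent norms. If $1<q<\infty$, $0<\eta<1$ and $\frac1p=\frac\eta2+\frac{1-\eta}q$, then for each $x\in B_{f_p}$ there are $y\in B_{f_2}$ and $z\in B_{f_q}$ with $|x_I|\lesssim|y_I|^\eta|z_I|^{1-\eta}$ for all $I$. The constants do not depend on $\D$.
\end{trma}

\begin{trma}[{\cite[Theorem 1.64]{T2}}]\label{wav}
There is an orthonormal wavelet basis of $L_2(\R^d)$, consisting of compactly supported functions $\phi(\cdot-m)$, $m\in\Z^d$, and $\psi^e_I$, where $1\le e<2^d$, $I$ is dyadic, $|I|\le1$ and ${\rm supp}\,\psi_I^e\subset CI$, with the following property. For $1<u<\infty$ and $k\in\{0,r\}$ it is an unconditional basis of the Sobolev space $\mathcal W^k_u(\R^d)$, and
$$
\|f\|_{\mathcal W^k_u}\asymp\bigl\|(\langle f,\phi(\cdot-m)\rangle)_m\bigr\|_{l_u}+\sum_e\bigl\|(|I|^{\frac1u-\frac12-\frac kd}\langle f,\psi_I^e\rangle)_I\bigr\|_{f_u}.
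$$
\end{trma}

The first inequality below is due to Pajor and Tomczak-Jaegermann \cite{PT}, and the second to Chevet (see \cite[Section 3.3]{LT}).

\begin{trma}\label{gauss}
Let $U:l_2^m\to Y$, $V:X\to l_2^k$, and let $G$ be a Gaussian $m\times k$ matrix. Then, with absolute constants,
$$
d_n(U)\lesssim n^{-1/2}\ell(U),\qquad \E\|UGV\|\lesssim\ell(U)\|V\|+\|U\|\ell(V^*).
$$
\end{trma}

The trace of a real square matrix $H$ is bounded in absolute value by the sum of its singular values. Hence
\begin{equation}\label{trace}
(\tr H)^2\le\rk H\cdot\sum_{i,j}H_{ij}^2 .
\end{equation}

The next two lemmas are essentially known; we include the short proofs.

\begin{Lem}\label{seq}
\begin{enumerate}
\item If $1<p<q<\infty$, then $\|x\|_{f_q}\lesssim\|x\|_{f_p}$.
\item If $u\ge2$, then $\|x\|_{l_u}\le\|x\|_{f_u}\le(\sum_i\|x|_{\D_i}\|_{l_u}^2)^{1/2}$. For $u\le2$ both inequalities are reversed.
\item If $\F\subset\D$ is finite and $e\ne1/u$, then $\|(|I|^e)_{I\in\F}\|_{f_u}^u\lesssim\sum_{I\in\F}|I|^{eu}$.
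\item If $u\ge2$ and $U:l_2(\F)\to f_u$ is diagonal with entries $c=(c_I)_{I\in\F}$, then $\ell(U)\lesssim\|c\|_{f_u}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For 1 we use Hedberg's pointwise argument. If $\|x\|_{f_p}=1$ and $z\in I$, then
$$
|x_I||I|^{-1/q}\le\min\{|I|^{-1/q},\ S_px(z)|I|^{1/p-1/q}\}.
$$
Summing two geometric series gives $S_qx\lesssim(S_px)^{p/q}$, and 1 follows. Assertion 2 follows from the monotonicity of $l_u$-norms and Minkowski's inequality. In 3, the numbers $|I|^{e-1/u}$ with $I\ni z$ are distinct terms of a geometric progression, so their $l_2$- and $l_u$-norms are comparable. In 4, Minkowski's inequality gives $\E(S_u(U\zeta)(z))^u\lesssim(S_uc(z))^u$; integrate in $z$.
\end{proof}

The following form of Gluskin's random construction \cite{G2} is close to the estimates in \cite{GKS}.

\begin{Lem}\label{rand}
For $U:l_2^m\to Y$ and $V:X\to l_2^m$,
$$
\lambda_n(UV)\lesssim n^{-1/2}\bigl(\ell(U)\|V\|+\|U\|\ell(V^*)\bigr)+n^{-1}\ell(U)\ell(V^*).
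$$
\end{Lem}

\begin{proof}
Let $G$, $\tilde G$ be independent Gaussian $n\times m$ matrices. Then so are $G_{1,2}=(G\pm\tilde G)/\sqrt2$. We have $G^*G-\tilde G^*\tilde G=G_1^*G_2+G_2^*G_1$, and $n^{-1}\E\tilde G^*\tilde G$ is the identity. By Jensen's inequality,
$$
\lambda_n(UV)\le\E\|UV-n^{-1}UG^*GV\|\le2n^{-1}\E\|UG_1^*G_2V\|.
$$
Apply Chevet's inequality to $G_2$ with $G_1$ fixed. It remains to use $\E\,\ell(UG_1^*)\le\sqrt n\,\ell(U)$ and, again by Chevet's inequality, $\E\|UG_1^*\|\lesssim\ell(U)+\sqrt n\,\|U\|$.
\end{proof}

\section{Widths of direct sums of Sobolev embeddings: the general theorem}

In this section all constants depend only on $p,q,r,d$, unless stated otherwise.

Let $\Delta=[0,1]^d$. Let $X_0$ be the space of functions on $\R^d$ that vanish outside $\Delta$ and have finite norm $\|\nabla^rf\|_{L_p(\R^d)}$, and let $J:X_0\to L_q(\Delta)$ be the embedding. Given $a_1\ge a_2\ge\dots>0$ with $a_k\to0$, put
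\begin{equation}\label{defJ}
\J:l_p(X_0)\to l_q(L_q(\Delta)),\quad \J(x_k)=(a_kJx_k),\qquad b_n=\Bigl(\frac1n\sum_{k=1}^na_k^{1/s}\Bigr)^s .
\end{equation}
For $p>q$ we assume that $(a_k)\in l_\rho$. Since $a_n\le b_n$ and $s\rho>1$, Hardy's inequality shows that this is equivalent to $(b_n)\in l_\rho$. Define $E_n$ by the formulas of Theorem \ref{main}, whose items we call cases 1--4.

\begin{Trm}\label{gen}
We have $\vartheta_n(\J)\asymp E_n$ for $n\ge n_0(p,q,r,d)$.
\end{Trm}

The sequence $b_j$ is nonincreasing and $j^sb_j$ is nondecreasing. So each summand in the definition of $E_n$ changes by a bounded factor when $j$ and $N$ do. Since $N\ge2n$, it follows that
\begin{equation}\label{R1}
E_m\asymp E_n\quad\text{if } m\asymp n,
\end{equation}
and that, in cases 3 and 4,
\begin{equation}\label{R2}
n^{-\eta/2}j^{s_*}b_j\lesssim E_n\quad(n\le j\le N);\qquad\text{in particular, } b_N\lesssim E_n.
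\end{equation}
By \eqref{R1}, it suffices to prove the upper estimates with $\vartheta_{Cn}$ in place of $\vartheta_n$.

For $p<q$ we use a discrete model. Choose disjoint dyadic cubes $\Delta_k\subset\R^d$ with $|\Delta_k|\le a_k^{1/s}<2^d|\Delta_k|$. Let $\D$ consist of all dyadic cubes contained in some $\Delta_k$, and define
$$
T:f_p(\D)\to f_q(\D),\qquad (Tx)_I=|I|^sx_I .
$$
Enumerate $\D=\{I_1,I_2,\dots\}$ in order of nonincreasing volume. Put $M_i=\card\D_i$ and $w_i=2^{-ids}$. Each cube of $\D_i$ contains $2^d$ cubes of $\D_{i+1}$, so
\begin{equation}\label{lev}
M_{i+1}\ge2M_i,\qquad\text{and}\qquad j\le2M_i\ \text{ if } I_j\in\D_i .
\end{equation}

\begin{Lem}\label{disc}
We have $|I_j|^s\asymp b_j$ and $T\prec\J\prec T\oplus\dots\oplus T$, with a bounded number of summands.
\end{Lem}

\begin{proof}
Let $u=|I_j|$. The cube $\Delta_k$ contains at most $2|\Delta_k|/u$ dyadic cubes of volume at least $u$, and $I_1,\dots,I_j$ lie in at most $j$ of the $\Delta_k$. Hence $ju\le2\sum_{k\le j}|\Delta_k|$. On the other hand, $\D$ has fewer than $j$ cubes of volume $2^du$, and they cover every $\Delta_k$ with $|\Delta_k|>u$. Hence $\sum_{k\le j}|\Delta_k|\le(2^d+1)ju$. This proves the first claim.

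Let $T_0$ be the operator $T$ built from the single cube $[0,1)^d$. The norms of $f_u$ are invariant under dilation of the cubes. So $T$ is the direct sum, from an $l_p$-sum to an $l_q$-sum, of the operators $|\Delta_k|^sT_0$. It therefore suffices to show that $T_0\prec J\prec T_0\oplus\dots\oplus T_0$.

In the coordinates of Theorem \ref{wav}, the embedding $\mathcal W^r_p\to L_q$ multiplies the $I$th coordinate by $|I|^s$. The wavelets $\psi_I^1$ with $I\subset\Delta$ are supported in a fixed cube. Rescaling that cube to $\Delta$ gives $T_0\prec J$. Conversely, the nonzero coefficients of functions in $X_0$ involve only boundedly many $m$, and only cubes $I$ lying in boundedly many unit cubes. Take one copy of $T_0$ for each such unit cube and each $e$, and use the top coordinate of one more copy for each $m$. This gives the second factorization.
\end{proof}

The next lemma is our main tool for lower estimates. Averaging over sparse sign vectors goes back to Gluskin \cite{G1}. The use of one weighted Euclidean norm on many levels is due to Malykhin \cite{M1,M2}. Here the sparsity and the weight are both chosen block by block.

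\begin{Lem}\label{block}
Let $p<q$, $\hat q=q>2$ and $d_n(T)<\eps$. Let $\mathcal B_l\subset\D$ be finitely many disjoint sets, where $\mathcal B_l$ consists of $m_l$ cubes with $|I|^s=\eps R_l$, and
\begin{equation}\label{b1}
2\le R_l\le C_0m_l^{\eta(1/2-1/q)}.
\end{equation}
Suppose that numbers $\tau_l\in[0,1]$ satisfy
\begin{equation}\label{b2}
\sum_l\tau_lm_l^{2/q-1}\sum_{I\in\mathcal B_l}y_I^2\le\|y\|_{f_q}^2,\qquad y\in f_q .
\end{equation}
Then $\sum_l\tau_lm_l^{2/q}R_l^{2/\eta}\lesssim n$, with a constant depending only on $p,q,C_0$.
\end{Lem}

\begin{proof}
If $p\le2$, then $\eta=1$, and we put $k_l=1$. If $p>2$, put
$$
k_l=\min\{m_l,\ \lfloor(R_l/2)^{1/(1/p-1/q)}\rfloor\};
$$
then $k_l^{1/p-1/q}\asymp R_l$ by \eqref{b1}. In both cases
\begin{equation}\label{b3}
k_l^{1/p-1/q}\le R_l/2,\qquad R_l^2k_l^{1-2/p}\asymp R_l^{2/\eta}\lesssim m_l^{1-2/q}.
\end{equation}
Let $\Xi_l$ be the set of vectors supported in $\mathcal B_l$ with exactly $k_l$ nonzero coordinates, each equal to $\pm1$. For $\xi\in\Xi_l$ put
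$$
x_\xi=\eps R_lk_l^{-1/p}\xi,\qquad x_\xi^*=\frac{k_l^{1/p-1}}{\eps R_l}\,\xi,\qquad \mu_\xi=\frac{\tau_lm_l^{2/q}R_l^2k_l^{1-2/p}}{\card\Xi_l}.
$$
Then $x_\xi\in TB_{f_p}$ and $\langle x^*_\xi,x_\xi\rangle=1$. By H\"older's inequality and \eqref{b3}, $|\langle x_\xi^*,z\rangle|\le\frac12$ whenever $\|z\|_{f_q}\le\eps$. Averaging over signs and supports gives
$$
\mathcal Q(y):=\sum_l\sum_{\xi\in\Xi_l}\mu_\xi\langle x_\xi^*,y\rangle^2=\eps^{-2}\sum_l\tau_lm_l^{2/q-1}\sum_{I\in\mathcal B_l}y_I^2 .
$$
By \eqref{b2}, $\mathcal Q(z)\le1$ if $\|z\|_{f_q}\le\eps$. By \eqref{b3}, $\mathcal Q(x_\xi)\le m_l^{2/q-1}R_l^2k_l^{1-2/p}\lesssim1$.

Choose vectors $y_\xi$ in one subspace of dimension at most $n$ with $\|x_\xi-y_\xi\|_{f_q}\le\eps$. Then $\langle x_\xi^*,y_\xi\rangle\ge\frac12$ and $\mathcal Q(y_\xi)\lesssim1$. The matrix $H_{\xi\xi'}=(\mu_\xi\mu_{\xi'})^{1/2}\langle x_\xi^*,y_{\xi'}\rangle$ has rank at most $n$, and
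$$
\tr H\ge\frac12\sum_\xi\mu_\xi,\qquad \sum_{\xi,\xi'}H_{\xi\xi'}^2=\sum_{\xi'}\mu_{\xi'}\mathcal Q(y_{\xi'})\lesssim\sum_\xi\mu_\xi .
$$
Now \eqref{trace} gives $\sum_\xi\mu_\xi\lesssim n$. By \eqref{b3}, this is the assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{gen}]
{\bf Step 1.} We prove the upper estimate in cases 1 and 2, distributing the rank as in \cite{BS}. On any cube, $\|f-P_Qf\|_{L_q(Q)}\lesssim|Q|^s\|\nabla^rf\|_{L_p(Q)}$. Applying $P_Q$ on the cubes of a uniform partition of $\Delta$, or taking the zero operator for small $m$, we obtain operators $J_m$ with
$$
\rk J_m\le m,\qquad \|J-J_m\|\lesssim(m+1)^{-s+(1/q-1/p)_+},\qquad m\in\Z_+ .
$$
Put $n_k=\lfloor(a_k/b_n)^{1/s}\rfloor$ for $k\le n$ and $n_k=0$ for $k>n$. Then $\sum n_k\le n$, and $a_k(n_k+1)^{-s}\le b_n$ for all $k$. The operator $\J_n=\bigoplus a_kJ_{n_k}$ has rank at most $n$. If $p\le q$, then $\|\J-\J_n\|\lesssim b_n$. If $p>q$, H\"older's inequality gives
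$$
\|\J-\J_n\|^\rho\lesssim b_n^\rho\sum_{k\le n}(n_k+1)+\sum_{k>n}a_k^\rho\lesssim\sum_{j\ge n}b_j^\rho .
$$

{\bf Step 2.} We prove the lower estimate in cases 1 and 2. Placing copies of a bump function in $m$ disjoint subcubes of $\Delta$ of volume $\asymp1/m$ shows that $m^{-s}{\rm id}^m\prec J$. Hence, for any finite sequence $m_k\in\Z_+$, the diagonal operator $D$ from $l_p$ to $l_q$ in which $a_km_k^{-s}$ is repeated $m_k$ times satisfies $D\prec\J$.

Take $m_k=\lfloor2(a_k/b_{2n})^{1/s}\rfloor$ for $k\le2n$. Then $\sum m_k\ge2n$, and all entries of $D$ are at least $2^{-s}b_{2n}$. Thus $b_n{\rm id}^{2n}\prec\J$, and Theorem \ref{fin} settles case 2.

In case 1 we also take $m_k=1$ for $k\le m$ and let $m\to\infty$. The two choices together give $\vartheta_n(\J)^\rho\gtrsim nb_n^\rho+\sum_{k>n}a_k^\rho$. For $j\ge n$,
$$
b_j^{1/s}=\frac nj\,b_n^{1/s}+\frac1j\sum_{n<k\le j}a_k^{1/s}.
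$$
Hardy's inequality in $l_{s\rho}$ now gives $E_n^\rho\lesssim nb_n^\rho+\sum_{k>n}a_k^\rho$, as required.

{\bf Step 3.} From now on $p<q$ and $\hat q>2$. By Lemma \ref{disc} and \eqref{R1}, we may replace $\J$ by $T$. The rest of the proof uses no relation between $s>0$ and $p,q$. By Theorem \ref{fj}, $T^*$ is the same diagonal operator acting from $f_{q'}$ to $f_{p'}$. So, by duality, it suffices to treat $d_n(T)$ for $q>2$ and $\lambda_n(T)$ for $2<q\le p'$. In both cases $\hat q=q$.

Let $\F=\{I_j:n<j\le N\}$, and let $T_\F$ be $T$ followed by the coordinate projection onto $\F$. By Lemma \ref{seq}, the part of $T$ with $j>N$ has norm $\lesssim b_N$. So by \eqref{R2},
\begin{equation}\label{cut}
\vartheta_{n+m}(T)\lesssim\vartheta_m(T_\F)+E_n .
\end{equation}

Consider Kolmogorov widths. Put $c=(|I|^{s/\eta})_{I\in\F}$. We claim that
\begin{equation}\label{cnorm}
t:=n^{-1/2}\|c\|_{f_q}\lesssim E_n^{1/\eta}.
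\end{equation}
If $s\ne s_*$, this is assertion 3 of Lemma \ref{seq}. If $s=s_*$, then $(S_qc(z))^2$ is the number $m(z)$ of cubes of $\F$ containing $z$. The $l$th smallest of them has $|I|\ge2^{l-1}|I_N|$, so
$$
m(z)^{q/2}\lesssim\sum_{l=1}^{m(z)}l^{q/2-1}\le\sum_{I\in\F}\chi_I(z)\log^{q/2-1}\frac{2|I|}{|I_N|}.
$$
Integrating, and using $|I_j|\asymp b_j^{1/s}$ and $|I_j|/|I_N|\lesssim N/j$, we get \eqref{cnorm}.

Let $U:l_2(\F)\to f_q$ be diagonal with entries $c_I$. By Theorem \ref{gauss} and Lemma \ref{seq}, $d_n(U)\lesssim t$. If $p\le2$, then $\eta=1$ and $B_{f_p}\subset CB_{l_2}$, so $d_n(T_\F)\lesssim t$. If $p>2$, then $\frac1p=\frac\eta2+\frac{1-\eta}q$. For $x\in B_{f_p}$, Theorem \ref{fj} gives $y\in B_{l_2}$ and $z\in B_{f_q}$ with
$$
|I|^s|x_I|\lesssim(c_I|y_I|)^\eta|z_I|^{1-\eta}\le t^{\eta-1}c_I|y_I|+t^\eta|z_I|,\qquad I\in\F .
$$
Both norms are monotone in the moduli of the coordinates, so $T_\F B_{f_p}\subset C(t^{\eta-1}UB_{l_2}+t^\eta B_{f_q})$. In either case $d_n(T_\F)\lesssim t^\eta\lesssim E_n$. By \eqref{cut}, $d_{2n}(T)\lesssim E_n$.

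{\bf Step 4.} Let $d_n(T)<\eps$. We show that $E_n\lesssim\eps$. Call the level $\D_i$ \emph{active} if $w_i\ge2\eps$ and $\D_i$ contains some $I_j$ with $n\le j\le N$. For the indices $j\in[n,N]$ outside the active levels, $b_j\lesssim\eps$.

By \eqref{lev}, the level of $I_{4n}$ has at least $2n$ cubes. So Theorem \ref{fin} gives $\eps\gtrsim b_nn^{-\eta(1/2-1/q)}$. An active level has $w_i\lesssim b_n$ and $M_i\ge n/2$. Therefore
\begin{equation}\label{act}
2\le w_i/\eps\lesssim M_i^{\eta(1/2-1/q)}\quad\text{for active levels.}
\end{equation}

{\bf Step 4.1.} Let $s\ne s_*$. We apply Lemma \ref{block} to the active levels, with any $\tau_i\ge0$ such that $\|\tau\|_{l_{(q/2)'}}\le1$. Condition \eqref{b2} holds because
$$
\sum_i\tau_iM_i^{2/q-1}\sum_{I\in\D_i}y_I^2\le\sum_i\tau_i\|y|_{\D_i}\|_{l_q}^2\le\|y\|_{l_q}^2\le\|y\|_{f_q}^2 .
$$
Taking the supremum over $\tau$, we obtain $\sum M_i(w_i/\eps)^{q/\eta}\lesssim n^{q/2}$, the sum being over the active levels. Hence $\sum_{j=n}^Nb_j^{1/s_*}\lesssim N\eps^{1/s_*}$, that is, $E_n\lesssim\eps$.

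{\bf Step 4.2.} Let $s=s_*=\eta/q$. Put $V_k=|\Delta_k|(2\eps)^{-1/s}$. Only finitely many $k$ have $V_k\ge1$. For each of them, consider the numbers $m=2^{id}$, $i\in\Z_+$, with
$$
2^{-d}V_k^{2/q}<m\le V_k .
$$
There are $\gtrsim\log(2V_k)$ such numbers. Let the block $\mathcal B_{k,m}$ be the partition of $\Delta_k$ into $m$ equal dyadic cubes. Then $R_{k,m}=2(V_k/m)^{\eta/q}$. So \eqref{b1} holds, and $m^{2/q}R_{k,m}^{2/\eta}\asymp V_k^{2/q}$. By H\"older's inequality,
$$
\sum_mm^{2/q-1}\sum_{I\in\mathcal B_{k,m}}y_I^2\le|\Delta_k|^{2/q-1}\int_{\Delta_k}(S_qy)^2\,dz\le\|S_qy\|^2_{L_q(\Delta_k)}.
$$
Thus \eqref{b2} holds with $\tau_{k,m}=\tau_k\ge0$ whenever $\|(\tau_k)\|_{l_{(q/2)'}}\le1$. Lemma \ref{block} gives $\sum_k\tau_kV_k^{2/q}\log(2V_k)\lesssim n$, whence
\begin{equation}\label{Vk}
\sum_{k:\,V_k\ge1}V_k\log^{q/2}(2V_k)\lesssim N .
\end{equation}
Substituting the definition of $b_j$ and changing the order of summation, we get
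$$
\sum_{j=n}^Nb_j^{1/s}\log^{q/2-1}\frac{2N}j\lesssim\eps^{1/s}\sum_{k=1}^NV_k\log^{q/2}\frac{2N}k .
$$
In the last sum, the terms with $V_k\ge(N/k)^{1/2}$ contribute $\lesssim N$ by \eqref{Vk}. The others contribute at most $\sum_{k\le N}(N/k)^{1/2}\log^{q/2}(2N/k)\lesssim N$. So again $E_n\lesssim\eps$. This finishes the proof for Kolmogorov and Gelfand widths.

{\bf Step 5.} Consider $\lambda_n(T)$ for $2<q<p'$. Here $\eta=1$, and $E_n$ is the same as for $d_n$. So the lower estimate follows from Step 4. For the upper estimate, one Gaussian matrix will serve many levels; approximants of this kind are also used in \cite{Guo}.

Let $n\ge2$, $N_0=n$ and $N_{l+1}=\min\{N,\lceil N_l^{p'/q}\rceil\}$. This sequence reaches $N$ in boundedly many steps. Put $\F_l=\{I_j:N_l<j\le N_{l+1}\}$. Write $T_{\F_l}=UV$, where $V:f_p\to l_2(\F_l)$ is the restriction and $U:l_2(\F_l)\to f_q$ is diagonal with entries $|I|^s$. By Lemma \ref{seq}, Theorem \ref{fj} and \eqref{cnorm},
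$$
\|V\|\lesssim1,\quad\|U\|\lesssim b_{N_l},\quad\ell(U)\lesssim n^{1/2}E_n,\quad\ell(V^*)\lesssim N_{l+1}^{1/p'}\lesssim N_l^{1/q}\lesssim n^{1/2}.
$$
Lemma \ref{rand} and \eqref{R2} give $\lambda_n(T_{\F_l})\lesssim E_n+n^{-1/2}N_l^{1/q}b_{N_l}\lesssim E_n$. Summing over $l$ and using \eqref{cut}, we get $\lambda_{Cn}(T)\lesssim E_n$.

{\bf Step 6.} It remains to treat case 4, where $q=p'>2$.

{\bf Step 6.1.} Let $m_i=\card(\D_i\cap\F)$. If $\D_i\subset\F$, then $w_i^2m_i^{2/q}\lesssim\sum_{I_j\in\D_i}b_j^2j^{2/q-1}$ by \eqref{lev}. At most two other levels meet $\F$. For them we use \eqref{R2} with the largest $j$ such that $I_j\in\D_i\cap\F$. Altogether,
$$
\sum_iw_i^2m_i^{2/q}\lesssim nE_n^2 .
$$
Put $n_i=\lceil w_i^2m_i^{2/q}E_n^{-2}\rceil$ if $w_i>E_n$, and $n_i=0$ otherwise. The rounding at most doubles these numbers, so $\sum n_i\lesssim n$. By Theorem \ref{fin}, $w_i{\rm id}^{m_i}$ can be approximated with rank at most $n_i$ and error $\lesssim E_n$. Since $p<2<q$, assertion 2 of Lemma \ref{seq} shows that the direct sum of the errors has norm $\lesssim E_n$ from $f_p$ to $f_q$. By \eqref{cut}, $\lambda_{Cn}(T)\lesssim E_n$.

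{\bf Step 6.2.} Let $T=A+Z$, where $\rk A\le n$ and $\|Z\|<\eps$. Then $d_n(T)<\eps$, so \eqref{act} holds with $\eta=1$. In the sums below, $i$ and $l$ run over the active levels.

Every row and every column of the block $(Z_{II'})_{I\in\D_i,\,I'\in\D_l}$ has $l_q$-norm at most $\eps$, because $p'=q$. Hence
\begin{equation}\label{HS}
\sum_{I\in\D_i,\,I'\in\D_l}Z_{II'}^2\le\eps^2M_iM_l\max\{M_i,M_l\}^{-2/q}.
\end{equation}
Put $z_i=w_iM_i^{1/q}$ and $\Sigma=\sum_iz_i^2$. For $I\in\D_i$ let $e_I=w_iM_i^{2/q-1}$, and consider the matrix $H_{II'}=(e_Ie_{I'})^{1/2}A_{II'}$ on the active levels. It has rank at most $n$. Since $A_{II}\ge w_i/2$, we have $\tr H\ge\Sigma/2$. By \eqref{HS}, \eqref{lev} and \eqref{act},
$$
\sum_{I,I'}H_{II'}^2\le2\sum_iz_i^2w_i^2M_i^{2/q-1}+2\eps^2\sum_{i,l}z_iz_l\,2^{-|i-l|/q}\lesssim\eps^2\Sigma .
$$
So $\Sigma\lesssim n\eps^2$ by \eqref{trace}. The sum of $j^{2/q-1}$ over any $M$ distinct positive integers is $\lesssim M^{2/q}$. Therefore
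$$
\sum_{j=n}^Nb_j^2j^{2/q-1}\lesssim\Sigma+\eps^2N^{2/q}\lesssim n\eps^2,
$$
that is, $E_n\lesssim\eps$.
\end{proof}

\section{Sobolev classes with general weights on a John domain}

For $Q\in\Theta$, let $g_Q$ and $v_Q$ be the values of the weights at the centre of $Q$. By Assumption \ref{s1} and Theorem \ref{whit}, $g\asymp g_Q$ and $v\asymp v_Q$ on $Q^*$, and the cubes $Q^*$ have bounded overlap. Fix $Q_0\in\Theta$ containing $x_*$.

The next two lemmas are the usual chain argument for John domains; compare Bojarski \cite{Bo}.

\begin{Lem}\label{chain}
There is $K=K(c_*,d)$ with the following property. Each $Q\in\Theta$ is joined to $Q_0$ by a chain of distinct cubes $Q=R_0,R_1,\dots,R_m=Q_0$ in $\Theta$ such that consecutive cubes touch and $Q\subset KR_i$ for all $i$.
\end{Lem}

\begin{proof}
Let $x$ be the centre of $Q$. Choose the chain among the finitely many cubes that meet $\gamma_x$. If $\gamma_x(t)\in R$, then $c_*t\le5\diam R$. Hence $\dist(x,R)\le t\lesssim l_R$ and $\diam Q\le\dist(x,\partial\Omega)\le t+5\diam R\lesssim l_R$.
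\end{proof}

\begin{Lem}\label{boj}
For any numbers $c_R\ge0$,
$$
\Bigl\|\sum_{R\in\Theta}c_R\chi_{KR}\Bigr\|_{L_{q,v}(\Omega)}^q\lesssim\sum_{R\in\Theta}c_R^qv_R^ql_R^d .
$$
\end{Lem}

\begin{proof}
By Assumption \ref{s2}, the measure $d\mu_v=v^q\chi_\Omega\,dx$ is finite. Its centred maximal operator $\mathcal M$ is bounded in $L_{q'}(\mu_v)$, with norm depending only on $q$ and $d$ \cite[Theorem 2.19]{Ma}. For $x\in R$, the ball with centre $x$ and radius $K\diam R$ contains $KR$ and lies in $3K\sqrt d\,R$. So Assumption \ref{s2} gives $\int_{KR}\psi\,d\mu_v\lesssim\int_R\mathcal M\psi\,d\mu_v$ for $\psi\ge0$. Consequently,
$$
\int\psi\sum_Rc_R\chi_{KR}\,d\mu_v\lesssim\Bigl\|\sum_Rc_R\chi_R\Bigr\|_{L_q(\mu_v)}\|\psi\|_{L_{q'}(\mu_v)},
$$
and the lemma follows by duality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Put $a_Q=g_Qv_Ql_Q^\delta\asymp(\int_Q(gv)^{1/s}dx)^s$. Since $b_n\to0$, these numbers can be arranged in a nonincreasing sequence tending to zero. For this sequence the quantities $b_n$ in \eqref{bn} and \eqref{defJ} are comparable. Let $\J$ be the corresponding operator, with components indexed by $\Theta$. By Theorem \ref{gen}, $\vartheta_n(\J)\asymp E_n$.

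{\it The upper estimate.} Let $X$ be the space of functions $f$ with $P_{Q_0}f=0$ and finite norm $\|\nabla^rf/g\|_{L_p(\Omega)}$. We factor the embedding ${\rm Id}:X\to L_{q,v}(\Omega)$ as $A\J B$.

Let $\iota_Q$ be the homothety with positive ratio that maps $\Delta$ onto $Q^*$. Let $\phi_Q$ be rescaled copies of one smooth function, supported inside $Q^*$ and equal to $1$ on $\frac98Q$. Put
$$
(Bf)_Q=g_Q^{-1}l_Q^{d/p-r}\,[\phi_Q(f-P_Qf)]\circ\iota_Q .
$$
The Poincar\'e inequalities $\|\nabla^k(f-P_Qf)\|_{L_p(Q^*)}\lesssim l_Q^{r-k}\|\nabla^rf\|_{L_p(Q^*)}$, $0\le k\le r$, give $\|(Bf)_Q\|_{X_0}\lesssim\|\nabla^rf/g\|_{L_p(Q^*)}$. So $B:X\to l_p(X_0)$ has norm $\lesssim1$.

Next we define $A$. For $y=(y_Q)\in l_q(L_q(\Delta))$ let $F_Q=v_Q^{-1}l_Q^{-d/q}\,y_Q\circ\iota_Q^{-1}$. Then
\begin{equation}\label{FQ}
\sum_Qv_Q^q\|F_Q\|^q_{L_q(Q^*)}\asymp\|y\|^q .
\end{equation}
For touching $R,R'\in\Theta$, fix a cube $D\subset\frac98R\cap\frac98R'$ with $l_D\asymp l_R$, and put $\pi_{R,R'}=P_D(F_{R'}-F_R)$. For each $Q$ fix a chain as in Lemma \ref{chain}, and set
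$$
Ay=F_Q+\sum_{i=0}^{m-1}\pi_{R_i,R_{i+1}}\quad\text{on }Q .
$$
Let $c_R$ be the maximum of $|\pi_{R,R'}|$ over $KR$ and over the cubes $R'$ touching $R$. By the equivalence of norms on polynomials,
$$
c_R\lesssim l_R^{-d/q}\sum_{R'\in\Theta:\,R'\cap R\ne\varnothing}\|F_{R'}\|_{L_q((R')^*)} .
$$
On $Q$ we have $|Ay-F_Q|\le\sum_Rc_R\chi_{KR}$. Lemma \ref{boj} and \eqref{FQ} therefore give $\|Ay\|_{L_{q,v}(\Omega)}\lesssim\|y\|$.

If $y=\J Bf$, then $F_Q=f-P_Qf$ on $\frac98Q$, and hence $\pi_{R,R'}=P_Rf-P_{R'}f$. The sum along the chain telescopes, and $Ay=f-P_{Q_0}f=f$. Thus ${\rm Id}=A\J B$. In particular, $X\subset L_{q,v}(\Omega)$ and $\vartheta_n({\rm Id})\lesssim E_n$.

We next show that $\vartheta_n(B_X,L_{q,v}(\Omega))\lesssim E_n$. For $d_n$ there is nothing to prove. For $\lambda_n$ and $d^n$, the functionals used must be continuous on $L_{q,v}(\Omega)$.

If $p<\infty$, then $X$ is isometric to a closed subspace of a vector-valued $L_p$, so it is reflexive. Since ${\rm Id}$ is injective, functionals continuous on $L_{q,v}(\Omega)$ are dense in $X^*$. For $\lambda_n$ we approximate the functionals defining an operator of rank $n$. For $d^n$, suppose that $\|f\|_{L_{q,v}}\le\eps\|f\|_X$ on the common kernel of $x_1^*,\dots,x_n^*\in X^*$. Then, for some $C$,
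$$
\|f\|_{L_{q,v}}\le\eps\|f\|_X+C\sum_i|x_i^*(f)|,\qquad f\in X.
$$
With $2\eps$ in place of $\eps$, this inequality survives small perturbations of the $x_i^*$.

If $p=\infty$, we use the operator $A\J_nB$, with $\J_n$ from Step 1 in Section 4. It extends continuously to $L_{q,v}(\Omega)$, because it involves finitely many components, each map $f\mapsto(Bf)_Q$ is continuous from $L_{q,v}(\Omega)$ to $L_q(\Delta)$, and each $J_m$ is continuous on $L_q(\Delta)$. This bounds the linear width, and with it the other two.

Finally, $W^r_{p,g}(\Omega)$ is the sum of $B_X$ and the space of polynomials of degree less than $r$. These polynomials lie in $L_{q,v}(\Omega)$, and $P_{Q_0}$ is a continuous projection onto them. Adding them shifts the index $n$ by a constant, and \eqref{R1} gives the upper estimate.

{\it The lower estimate.} Let $\tilde\iota_Q$ be the homothety with positive ratio that maps $\Delta$ onto $Q$. For $x\in l_p(X_0)$ and $f\in L_{q,v}(\Omega)$ put
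$$
\tilde Bx=\sum_{Q\in\Theta}g_Ql_Q^{r-d/p}\,x_Q\circ\tilde\iota_Q^{-1},\qquad(\tilde Af)_Q=v_Ql_Q^{d/q}\,f\circ\tilde\iota_Q .
$$
The sum is locally finite, and its terms are supported in non-overlapping cubes. Hence $\tilde B$ maps the unit ball into $CW^r_{p,g}(\Omega)$, and $\|\tilde Bx\|_{L_{q,v}(\Omega)}\asymp\|\J x\|$. Moreover, $\tilde A:L_{q,v}(\Omega)\to l_q(L_q(\Delta))$ has norm $\lesssim1$, and $\tilde A\tilde B=\J$. Therefore
$$
\vartheta_n(W^r_{p,g}(\Omega),L_{q,v}(\Omega))\gtrsim\vartheta_n(\J)\asymp E_n .
$$
This proves the theorem.
\end{proof}

\section{Estimates for widths with weights depending on the distance to an $h$-set}

\begin{proof}[\bf Proof of Theorem \ref{hth}]
After a dilation we may assume that $\diam\Omega<1$. Integrating the logarithmic derivative of $F\in\{\Lambda,\Psi_g,\Psi_v\}$, we obtain, for every $\eps>0$,
\begin{equation}\label{potter}
(t/t')^\eps\lesssim F(t)/F(t')\lesssim(t'/t)^\eps,\qquad0<t\le t'\le1 .
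\end{equation}
On a Whitney cube the distance to $\Gamma$ varies by a factor of at most $2$. So Assumption \ref{s1} holds.

Let $z\in\Gamma$, let $i\ge t\ge0$ be integers, and fix $C\ge1$. Comparing the $\mu$-measures of balls shows that a $2^{-i}$-separated subset of $\Gamma$ within distance $(C+1)2^{-t}$ of $z$ has $\lesssim\nu_i/\nu_t$ points. Hence
\begin{equation}\label{tube}
|\{x:\ |x-z|\le C2^{-t},\ \dist(x,\Gamma)\le2^{-i}\}|\lesssim2^{-id}\nu_i/\nu_t .
\end{equation}

Let $\Theta_t$ consist of the cubes $Q\in\Theta$ with $2^{-t-1}<\dist(Q,\Gamma)\le2^{-t}$. Take $Q\in\Theta_t$ and $K\ge1$. If $\dist(Q,\Gamma)\ge2K\diam Q$, then $v\asymp v_Q$ on $KQ\cap\Omega$. Otherwise $l_Q\asymp2^{-t}$, and \eqref{tube}, \eqref{potter} and the inequality $\beta_vq<d-\theta$ give
$$
\int_{KQ\cap\Omega}v^q\,dx\lesssim\sum_{i\ge t}\varphi_v^q(2^{-i})2^{-id}\frac{\nu_i}{\nu_t}\lesssim\varphi_v^q(2^{-t})2^{-td}\asymp\int_Qv^q\,dx,
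$$
with constants depending on $K$. So Assumption \ref{s2} holds.

We turn to \eqref{bh}. On each $Q\in\Theta_t$ we have $(gv)^{1/s}\asymp2^{td}\Phi_t^{1/s}$, and $|Q|\le2^{-td}$. By \eqref{tube}, the total volume of the cubes of $\Theta_t$ is $\lesssim2^{-td}\nu_t$. Therefore any $n_t$ of these cubes contribute $\lesssim\min\{n_t,\nu_t\}\Phi_t^{1/s}$ to the integral in \eqref{bn}. This gives the upper bound in \eqref{bh}.

For the lower bound, let $t$ be so large that $2^{1-t}<\dist(x_*,\partial\Omega)$. A maximal $2^{-t}$-separated subset of $\Gamma$ has $\gtrsim\nu_t$ points. For each of its points $z$, choose $x\in\Omega$ with $|x-z|\le2^{-t}$, and put $y=\gamma_x(2^{-t})$. Then
$$
c_*2^{-t}\le\dist(y,\partial\Omega)\le\dist(y,\Gamma)\le|y-z|\le2^{1-t}.
$$
A Whitney cube $Q$ containing $y$ thus has $l_Q\asymp2^{-t}$ and $a_Q\asymp\Phi_t$. Each cube arises from boundedly many pairs $(t,z)$. Send the finitely many terms with small $t$ to $Q_0$. We obtain a map $k\mapsto Q(k)$ of bounded multiplicity with $\tilde a_k\lesssim a_{Q(k)}$. This gives the lower bound in \eqref{bh}.

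Finally, assume a) or b). If $p\le q$, then $\Phi_t$ decays geometrically under a). Under b) it equals $t^{-\alpha}$ times a slowly varying factor, with $\alpha>0$. If $p>q$, then $\nu_t\Phi_t^\rho$ decays geometrically under a). Under b) it is comparable to $t^{-\gamma-\alpha\rho}$ times a slowly varying factor, with $\gamma+\alpha\rho>1$. So $\tilde a_k\to0$, and $(\tilde a_k)\in l_\rho$ when $p>q$. By \eqref{bh} and Hardy's inequality, the same holds for $(b_n)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Here $\nu_t\asymp2^{\theta t}$ and $\Phi_t=2^{-\varkappa\theta t}$, so $\tilde a_k\asymp k^{-\varkappa}$. By \eqref{bh}, for $j\ge2$,
$$
b_j\asymp j^{-\min\{s,\varkappa\}}\quad\text{if } s\ne\varkappa,\qquad b_j\asymp(j^{-1}\log j)^s\quad\text{if } s=\varkappa .
$$
We substitute this into Theorem \ref{main}. In items 1 and 2 of the corollary, each sum defining $E_n$ is comparable to its part with $j\asymp n$ or with $j\asymp N$, which gives the stated orders. In the three lines of item 3, the sum in case 3 of Theorem \ref{main} has order $\log^{\hat q/2}n$, $\log n$ and $\log^{\hat q/2+1}n$, respectively. The sum in case 4 has order $\log n$, $\log n$ and $\log^{1+2/q}n$. Raising these to the power $s_*$ in case 3 and to the power $1/2$ in case 4 gives the stated values of $\sigma$.
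\end{proof}

\end{document}
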